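# The Morse index of the Fraser–Sargent surfaces.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the Morse index and nullity of every Fraser–Sargent free boundary minimal annulus and Möbius band in the unit ball of $\mathbb R^4$, and we prove two conjectures of Medvedev & Morozov. The same calculation yields infinitely many free boundary minimal Möbius bands with no continuous symmetry.

**1 - The Morse index of the Fraser–Sargent surfaces.** Let $B$ denote the closed unit ball of $\mathbb R^4=\mathbb C^2$. A compact immersed surface $\Sigma\subset B$ with boundary in $\partial B$ is *free boundary minimal* when its mean curvature is zero and it meets $\partial B$ at right angles. Its second variation of area in the direction of a normal field $X$ is
$$S(X,X):=\int_\Sigma\Big(|\nabla^\perp X|^2-\sum_{i,j}\langle A(e_i,e_j),X\rangle^2\Big)\,dA-\int_{\partial\Sigma}|X|^2\,dl,$$
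where $A$ is the second fundamental form and $(e_1,e_2)$ is an orthonormal tangent frame. The *Morse index* is the largest dimension of a space on which $S$ is negative definite, and the *nullity* is the dimension of the kernel of $S$.

Fix coprime integers $k>l\geq1$, and define $T,\sigma>0$ by
$$\sigma=k\tanh(kT)=l\coth(lT).$$
The *Fraser–Sargent annulus* $\Sigma_{k,l}$ is the immersion of $[-T,T]\times S^1$ given by
$$u(t,\theta):=\frac1R\Big(\frac{\sinh(lt)}{l}e^{il\theta},\ \frac{\cosh(kt)}{k}e^{ik\theta}\Big),$$
where $R$ is chosen so that $|u(T,\theta)|=1$. When $k$ is even, $u$ is invariant under $(t,\theta)\mapsto(-t,\theta+\pi)$, and we denote the quotient Möbius band by $\Sigma'_{k,l}$. These surfaces appear in [5] and [7]. Fraser & Sargent [7] show that, together with the critical catenoid and up to coverings, they are the only $S^1$-invariant free boundary minimal annuli and Möbius bands in a Euclidean ball of any dimension.

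We will see that the function
$$G_e(m):=m^2-2\sigma m\coth(mT)+2\sigma^2-k^2-l^2$$
has exactly one positive zero $m_*$, and that $k+l<m_*<2k$. We show

**Theorem 1.1**

*The Morse index of $\Sigma_{k,l}$ is $4k-3+2\lceil m_*\rceil$. When $k$ is even, the Morse index of $\Sigma'_{k,l}$ is $2k-3+2\lceil m_*/2\rceil$.*

**Theorem 1.2**

*The number $m_*$ is never an integer. The nullity of $\Sigma_{k,l}$, and of $\Sigma'_{k,l}$, is $5$, and the kernel of $S$ is generated by the rotations of $B$.*

Few free boundary minimal surfaces have known index. The critical catenoid has index $4$, by Devyver [2], Smith & Zhou [13] and Tran [16]. Its hyperbolic analogues are treated in [3], and families in the three-dimensional ball in [9] and [17]. Among the Fraser–Sargent surfaces, the only case known to us is the critical Möbius band $\Sigma'_{2,1}$, whose index Medvedev [11] showed to be $5$.

The general case was studied by Medvedev & Morozov [12]. They place the index of $\Sigma_{k,l}$, for odd $k$, between $2k-1$ and $8(k+l)-7$, and that of $\Sigma'_{k,l}$ between $k-1$ and $4(k+l)-7$. On numerical evidence, they conjecture that
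$$\operatorname{Ind}(\Sigma_{k,l})\geq 6k+2l-1.$$
Since $m_*>k+l$, this follows from Theorem 1.1. Equality holds when $k-l\leq2$. However, when $l$ is fixed and $k\to\infty$, the index is asymptotic to $(4+2\mu)k$, where $\mu\approx1.50$ is the constant of Section 5.

The lower bounds of [12] rest on a second conjecture, which is reduced there to an inequality checked by computer. It concerns the *exterior surface* $u([T,\infty[\times S^1)$, whose second variation is $S$ with the sign of the boundary term reversed. We give a short proof.

**Theorem 1.3**

*Every exterior Fraser–Sargent surface is stable under compactly supported variations.*

Finally, the frequency $m_*$ is not accounted for by any ambient symmetry, and it gives rise to new surfaces.

**Theorem 1.4**

*The ball $B$ contains infinitely many pairwise non-congruent, immersed free boundary minimal Möbius bands which are neither multiple covers nor invariant under any one-parameter group of rotations.*

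Non-rotational annuli were found in the three-dimensional ball by Fernández, Hauswirth & Mira [6]. That ball contains no free boundary minimal Möbius band at all [15], and we know of no earlier non-rotational example in any dimension. We make no claim concerning embedded bands.

Our method is that of Smith & Zhou [13]. One separates variables and, in each Fourier mode, compares the boundary value of a solution of a Riccati equation with the Robin constant, using Jacobi fields of geometric origin as references. In codimension two, each non-zero mode is a coupled system. We uncouple it using the comparison between area and energy of Ejiri & Micallef [4], adapted to free boundaries in [8], [10] and [11]. This leaves four scalar Riccati equations and one linear constraint, and the resulting determinant factorises.

**2 - Proof of Theorem 1.1.** Write $\alpha:=k+l$ and $\beta:=k-l$. We have $l<\sigma<k$ and $\sigma T>1$, and the addition formulae give
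$$\sigma\alpha\tanh(\alpha T)=\sigma^2+kl,\qquad\sigma\beta\tanh(\beta T)=\sigma^2-kl,\qquad\beta\cosh(\alpha T)=\alpha\cosh(\beta T).\tag{1}$$
Let $G_o$ be the function obtained from $G_e$ on replacing $\coth$ by $\tanh$.

**Lemma 2.1**

*On $[0,\infty[$, the function $G_o$ has the sign of $(m-\alpha)(m-\beta)$. The function $G_e$ has a single positive zero $m_*$, which is simple, and $G_e$ has the sign of $m-m_*$. Furthermore,*
$$\alpha^2<m_*^2<\alpha^2+2(\sigma^2-kl).\tag{2}$$

**Proof:** By their partial fraction expansions, $m\tanh(mT)$ and $m\coth(mT)$ are strictly concave functions of $m^2$. Thus $G_o$ and $G_e$ are strictly convex in $m^2$. By (1), $G_o$ vanishes at $\alpha$ and $\beta$, which proves the first assertion.

Next, $\sigma^2-l^2=l^2/\sinh^2(lT)<\sigma/T$, so that $G_e(0)<0$. Since $G_e\to\infty$, the second assertion follows. Finally, setting $D:=(k^2-\sigma^2)(\sigma^2-l^2)$, we obtain from (1)
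$$G_e(\alpha)=\frac{-2D}{\sigma^2+kl},\qquad G_e(\beta)=\frac{-2D}{\sigma^2-kl}.$$
The affine function of $m^2$ taking these two values vanishes at $\alpha^2+2(\sigma^2-kl)$, and (2) follows by convexity. $\square$

The map $u$ is harmonic and conformal, with conformal factor $\rho:=R^{-1}\sqrt{\cosh(\alpha t)\cosh(\beta t)}$. Along $t=T$ we have $u_t=\sigma u$, $\rho=\sigma$ and $\rho'=\sigma\rho$. An orthonormal frame of the normal bundle is
$$n_1:=\frac{1}{R\rho}\big(-\sinh(kt)e^{il\theta},\cosh(lt)e^{ik\theta}\big),\qquad n_2:=\frac{i}{R\rho}\big(\cosh(kt)e^{il\theta},-\sinh(lt)e^{ik\theta}\big).$$

We call a vector field $V$ along $u$ *admissible* when $\langle V,u\rangle=0$ along $t=\pm T$. The second variation of energy in such a direction is
$$E(V,V):=\int\big(|V_t|^2+|V_\theta|^2\big)\,dt\,d\theta-\sigma\int_{t=\pm T}|V|^2\,d\theta.$$
For an induced metric $g$, the squares of the energy and area densities differ by $(g_{11}-g_{22})^2/4+g_{12}^2$. Differentiating twice yields
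$$E(V,V)=S(V^\perp,V^\perp)+\int\rho^{-2}(p^2+q^2)\,dt\,d\theta,\tag{3}$$
where
$$p:=\langle V_t,u_t\rangle-\langle V_\theta,u_\theta\rangle,\qquad q:=\langle V_t,u_\theta\rangle+\langle V_\theta,u_t\rangle.$$
Polarising (3) against fields of compact support, we see that the normal part of any harmonic field with $p=q=0$ is a Jacobi field.

Write $V=(V_1e^{il\theta},V_2e^{ik\theta})$. We call $V$ *even* when $V_1$ is odd and $V_2$ is even in $t$, and *odd* in the opposite case. By the symmetries of $u$, both $S$ and $E$ split according to this parity and to the Fourier modes of $(V_1,V_2)$. For $m\geq1$, the $m$'th mode splits further into two isomorphic halves, exchanged by $\theta\mapsto\theta+\pi/2m$. One of these is the space $\mathcal V_m$ of fields with
$$V_j=P_j(t)e^{im\theta}+Q_j(t)e^{-im\theta},\qquad P_j,Q_j\ \text{real}.$$

**Lemma 2.2**

*In the $0$'th mode, $S$ has index $1$ and nullity $1$ on even fields, and index $2$ and nullity $0$ on odd fields.*

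**Proof:** The reflection $\theta\mapsto-\theta$ separates the fields $\phi(t)n_1$ from the fields $\phi(t)n_2$. Taking parity into account, we obtain four scalar forms of the type
$$\int_0^T\big(\phi'^2+W\phi^2\big)\,dt-\sigma\phi(T)^2.$$
Each has a Jacobi field $\psi$, positive on $]0,T[$, which is a multiple of the normal part of a harmonic field $V$ with $p=q=0$. We list these below, with $\gamma:=\psi'/\psi$.

| $V$ | $\rho\psi$ | type | $\gamma(T)$ |
|---|---|---|---|
| $u$ | $l\cosh kt\cosh lt-k\sinh kt\sinh lt$ | $n_1$, even | $-\infty$ |
| $(i\sinh(lt)e^{il\theta},0)$ | $\cosh kt\sinh lt$ | $n_2$, even | $\sigma$ |
| $(\cosh(lt)e^{il\theta},0)$ | $\sinh kt\cosh lt$ | $n_1$, odd | $\sigma-G_o(0)/\sigma$ |
| $i(k\cosh(lt)e^{il\theta},l\sinh(kt)e^{ik\theta})$ | $k\cosh kt\cosh lt-l\sinh kt\sinh lt$ | $n_2$, odd | $0$ |

Since $\gamma'+\gamma^2=W$, in the last three cases the form equals
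$$\int_0^T(\phi'-\gamma\phi)^2\,dt+(\gamma(T)-\sigma)\phi(T)^2.$$
The second form thus has index $0$ and nullity $1$. Since $G_o(0)>0$, the third and fourth have index $1$ and nullity $0$.

In the first case, $\psi$ is a Dirichlet ground state, so the form is non-negative on the hyperplane $\phi(T)=0$ and vanishes at $\psi$. However, $\psi'(T)\neq0$, so $\psi$ is not in its kernel. This form therefore also has index $1$ and nullity $0$. $\square$

Now let $m>0$ be real. In the even case, define
$$d_l^\pm:=(l\pm m)\coth((l\pm m)T)-\sigma,\qquad d_k^\pm:=(k\pm m)\tanh((k\pm m)T)-\sigma,$$
where $n\coth(nT)$ means $1/T$ when $n=0$. In the odd case, interchange $\tanh$ and $\coth$. In either case, let $H_m$ be the restriction of the quadratic form
$$d_l^+P_1^2+d_l^-Q_1^2+d_k^+P_2^2+d_k^-Q_2^2$$
to the hyperplane of $\mathbb R^4$ given by
$$\frac{P_1+Q_1}{\sqrt{\sigma^2-l^2}}+\frac{P_2+Q_2}{\sqrt{k^2-\sigma^2}}=0.\tag{4}$$

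**Lemma 2.3**

*For each integer $m\geq1$ and each parity, the restriction of $S$ to the normal fields in $\mathcal V_m$ has the same index and nullity as $H_m$.*

**Proof:** An admissible element of $\mathcal V_m$ has the form
$$V=X+f(t)\cos(m\theta)u_t+g(t)\sin(m\theta)u_\theta,$$
with $X$ normal and $f(\pm T)=0$. Its tangential part contributes $\rho^2(f'-mg)\cos(m\theta)$ to $p$ and $\rho^2(g'-mf)\sin(m\theta)$ to $q$. The Dirichlet problem for $f''-m^2f$ is uniquely solvable, so $f'-mg$ and $g'-mf$ may be prescribed freely, and they determine $f$ and $g$. By (3), $E$ is therefore isomorphic to the direct sum of $S$ and a positive definite form.

On the other hand, $E$ is the direct sum of its restriction to fields vanishing on the boundary, which is positive definite, and its restriction to harmonic fields. The coefficients $P_1,Q_1,P_2,Q_2$ of a harmonic field solve $\phi''=n^2\phi$ with $n=l+m,\ l-m,\ k+m,\ k-m$ respectively. Each contributes $4\pi(\gamma(T)-\sigma)\phi(T)^2$ to $E$, where $\gamma$ is the solution $n\tanh(nt)$ or $n\coth(nt)$ of $\gamma'+\gamma^2=n^2$, according to the parity of $\phi$. Finally, $\sinh^2(lT)/l^2=(\sigma^2-l^2)^{-1}$ and $\cosh^2(kT)/k^2=(k^2-\sigma^2)^{-1}$, so that admissibility is the condition (4) on the values at $T$. $\square$

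**Lemma 2.4**

*For $m>0$, the determinant of $H_m$ is the product of a positive function with $G_e(m)$ in the even case, and with $G_o(m)$ in the odd case.*

**Proof:** Let $\tau:=\coth(mT)$ and $G:=G_e$ in the even case, and let $\tau:=\tanh(mT)$ and $G:=G_o$ in the odd case. In both cases, for $j\in\{k,l\}$, the addition formulae give
$$d_j^\pm=\frac{c_j\pm mj}{\sigma\pm j\tau},\qquad c_j:=\sigma m\tau+j^2-\sigma^2.$$
Consequently,
$$d_j^++d_j^-=\frac{2(\sigma^2-j^2)(m\tau-\sigma)}{\sigma^2-j^2\tau^2},\qquad d_j^+d_j^-=\frac{c_j^2-m^2j^2}{\sigma^2-j^2\tau^2}.$$
The restriction of $\operatorname{diag}(d_i)$ to the hyperplane with unit normal $\nu$ has determinant $\sum_i\nu_i^2\prod_{j\neq i}d_j$. We also have
$$(c_k^2-m^2k^2)-(c_l^2-m^2l^2)=-(k^2-l^2)G(m).$$
Hence, up to a positive constant, $\det H_m$ equals
$$\frac{(d_l^++d_l^-)d_k^+d_k^-}{\sigma^2-l^2}+\frac{(d_k^++d_k^-)d_l^+d_l^-}{k^2-\sigma^2}=\frac{2(k^2-l^2)(m\tau-\sigma)}{(\sigma^2-l^2\tau^2)(k^2\tau^2-\sigma^2)}\,G(m).$$
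In the even case, $k\tau>\sigma$, while $m\tau-\sigma$ and $\sigma-l\tau$ have positive derivative in $m$ and both vanish at $m=l$. In the odd case, $l\tau<\sigma$, while $m\tau-\sigma$ and $k\tau-\sigma$ have positive derivative and both vanish at $m=k$. In each case the coefficient of $G$ extends to a positive function. $\square$

We now count. Observe that $n\tanh(nT)-\sigma$ has the sign of $|n|-k$, and $n\coth(nT)-\sigma$ has the sign of $|n|-l$.

In the even case, $d_l^+$ and $d_k^+$ are positive, while $d_l^-$ and $d_k^-$ have the signs of $m-2l$ and $m-2k$. Thus $H_m$ always has index at most $2$, and it is positive definite for $m\geq2k$. By Lemmas 2.1 and 2.4 and continuity, $m_*<2k$ and $H_m$ is positive definite for all $m>m_*$. For $m<m_*$, its index is odd and therefore equal to $1$. At $m=m_*$ it is semi-definite, and its nullity is $1$ because three of the four coefficients are positive.

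In the odd case, $d_k^+$ is positive, while $d_l^+$, $d_l^-$ and $d_k^-$ have the signs of $m-\beta$, $m-\alpha$ and $(m-\alpha)(m-\beta)$. For $m>\alpha$, the form $H_m$ is positive definite. For $m<\alpha$ with $m\neq\beta$, exactly two coefficients are negative, so its index is $1$ or $2$. By Lemma 2.4, it is $2$ for $m<\beta$ and $1$ for $\beta<m<\alpha$. At $m=\beta$ and at $m=\alpha$, two coefficients vanish. Solving (4) for one of the corresponding variables, we find the signatures $(-,0,+)$ and $(0,+,+)$ respectively.

Each mode $m\geq1$ is counted twice. On $\Sigma_{k,l}$, the even fields therefore contribute $1+2(\lceil m_*\rceil-1)$ to the index, and the odd fields contribute $2+2(\alpha-1)+2(\beta-1)=4k-2$.

When $k$ is even, $l$, $\alpha$ and $\beta$ are odd. The fields which descend to $\Sigma'_{k,l}$ are the even fields with $m$ even and the odd fields with $m$ odd. They contribute $1+2(\lceil m_*/2\rceil-1)$ and $(\alpha-1)+(\beta-1)=2k-2$ respectively. This proves Theorem 1.1.

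**3 - Proof of Theorem 1.2.** By Section 2, the modes $0$, $\beta$ and $\alpha$ contribute $1$, $2$ and $2$ to the nullity of both surfaces. Nothing else contributes unless $m_*$ is an integer. The rotations of $B$ account for these five dimensions, since only the generator of the $S^1$-action and its multiples are tangent to the surface.

We therefore suppose that $m:=m_*$ is an integer, and seek a contradiction. Set $x:=e^{2T}$. Then $k-\sigma=2k/(x^k+1)$, and the last equation of (1) and the equation $G_e(m)=0$ become
$$\beta(x^\alpha+1)=\alpha(x^k+x^l),\tag{5}$$
$$(m-\alpha)(m-\beta)=\frac{4\sigma m}{x^m-1}+\frac{4k(k+\sigma-m)}{x^k+1}.\tag{6}$$
In particular, $x$ is algebraic. Since the original equations are invariant under $(T,\sigma)\mapsto(-T,-\sigma)$, all three relations also hold for $(x^{-1},-\sigma)$.

**Lemma 3.1**

*If $m_*$ is an integer, then $x$ is an algebraic unit.*

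**Proof:** Otherwise, there is a prime $q$ and a valuation $v$ of $\mathbb Q(x)$ with $v(q)=1$ and $v(x)\neq0$. By symmetry, we may suppose that $v(x)=-e<0$. Let $\delta:=v(2)$.

By (5), $v(\beta)=v(\alpha)+le$. Thus $q$ divides $\beta$, and so divides neither $k$ nor $l$. As $\alpha+\beta=2k$, we obtain
$$v(\alpha)=\delta,\qquad v(\beta)=\delta+le,\qquad v(k-\sigma)=\delta+ke,\qquad v(\sigma)=0.$$
The two terms on the right of (6) have valuations
$$2\delta+v(m)+me\qquad\text{and}\qquad2\delta+ke+v\big((2k-m)-(k-\sigma)\big),$$
both at least $2\delta+ke$. The two factors on the left differ by $2l$. One of them therefore has valuation $\delta$, and the other has valuation at least $\delta+ke$.

If the latter is $m-\beta$, then $v(m)>\delta$ and $v(2k-m)=\delta$. The second term then has the smaller valuation, and $v(m-\beta)=2\delta+ke$.

If it is $m-\alpha$, then $v(m)=\delta$, and $2k-m=\beta-(m-\alpha)$ has valuation $\delta+le$. Since $m>\alpha$, the second term again has the smaller valuation, and $v(m-\alpha)=2\delta+(k+l)e$.

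In both cases $le$ and $ke$ are integers, and hence so is $e$. Thus $q^k$ divides $m-\alpha$ or $m-\beta$. This is absurd, since both lie strictly between $0$ and $2k$. $\square$

Let $L$ be the positive solution of $L=\coth L$, so that $1.1<L<1.2$. The function $\cosh(y)/y$ decreases on $]0,L]$ and increases thereafter. By (1), it takes the same value at $\beta T$ and at $\alpha T$. Thus $\beta T<L$, and $\cosh(\lambda\beta T)\leq\lambda\cosh(\beta T)$ whenever $1\leq\lambda\leq\alpha/\beta$. The ratio $\cosh(\lambda y)/\cosh(y)$ increases with $y$. For $\lambda=5/3$, it exceeds $\lambda$ when $\cosh y=3/2$, and for $\lambda=2$, it exceeds $\lambda$ when $\cosh y=\sqrt2$. Hence
$$\cosh(\beta T)<\begin{cases}2&\text{always},\\ 3/2&\text{if }\alpha/\beta\geq5/3,\\ \sqrt2&\text{if }\alpha/\beta\geq2.\end{cases}\tag{7}$$

**Lemma 3.2**

*If $x$ is an algebraic unit, then $\beta\leq2$.*

**Proof:** Write $\alpha=gr$ and $\beta=gs$, where $g:=\gcd(\alpha,\beta)\leq2$. It suffices to show that $s=1$. The number $z:=e^{gT}$ is a unit, so each $C_n:=z^n+z^{-n}$ is an algebraic integer. Since $r$ and $s$ are coprime, so too is
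$$\eta:=C_r/r=C_s/s=2\cosh(\beta T)/s.$$
Every conjugate of $z$ has the form $e^{gT'}$, where $T'$ is a complex solution of
$$k\sinh(kT')\sinh(lT')=l\cosh(kT')\cosh(lT').$$
Setting $b:=|\operatorname{Re}T'|$ and taking moduli, we obtain $k\sinh(kb)\sinh(lb)\leq l\cosh(kb)\cosh(lb)$, so that $b\leq T$. Every conjugate of $\eta$ therefore has modulus at most $\eta$, and so $\eta\geq1$. By (7), $s\leq3$, and if $s=3$, then $r=4$.

Suppose that $s=2$, so that $r$ is odd. Since $C_1^2=2(\eta+1)$, the number $\sqrt2$ divides $C_1$, which in turn divides $C_r=r\eta$. Thus $\eta/\sqrt2$ is an algebraic integer, and the same argument gives $\cosh(\beta T)=\eta\geq\sqrt2$. By (7), $r=3$.

When $(r,s)$ is $(3,2)$ or $(4,3)$, the number $C_1$ is a root of
$$2w^3-3w^2-6w+6\qquad\text{or}\qquad3w^4-4w^3-12w^2+12w+6.$$
These polynomials are primitive, not monic, and irreducible by Eisenstein's criterion. Thus $C_1$ is not an algebraic integer, which is absurd. $\square$

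It remains to show that $\alpha<m_*<\alpha+1$ whenever $\beta\leq2$. For $\beta=1$, this holds because $\alpha+1=2k$. For $\beta=2$, we have $k\geq3$ and $\alpha/\beta\geq2$, so that $\tanh(\beta T)<1/\sqrt2$ by (7). Then (1) and (2) give
$$m_*^2-\alpha^2<4\sigma\tanh(\beta T)<3k\leq2\alpha+1.$$
This proves Theorem 1.2.

**4 - Proof of Theorem 1.3.** A direct calculation (c.f. [12]) gives $u_{tt}^\perp=-u_{\theta\theta}^\perp=\rho\kappa_+n_1$ and $u_{t\theta}^\perp=\rho\kappa_-n_2$, where
$$\kappa_\pm:=\tfrac12\big(\alpha\operatorname{sech}(\alpha t)\pm\beta\operatorname{sech}(\beta t)\big).$$
Since $\cosh(\alpha t)/\cosh(\beta t)$ increases, (1) shows that $|\kappa_\pm|\leq\beta\operatorname{sech}(\beta t)$ for $t\geq T$. Let $X$ be a compactly supported normal field, and set $f:=|X|$. By Kato's inequality, the second variation in the direction of $X$ is at least the integral over $\theta$ of
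$$\int_T^\infty\big(f_t^2-2\beta^2\operatorname{sech}^2(\beta t)f^2\big)\,dt+\sigma f(T,\theta)^2.$$
This potential is that of a catenoid. Translation along its axis gives the Jacobi field $\tanh(\beta t)$, whose logarithmic derivative $\gamma:=2\beta/\sinh(2\beta t)$ solves $\gamma'+\gamma^2=-2\beta^2\operatorname{sech}^2(\beta t)$. The expression above thus equals
$$\int_T^\infty(f_t-\gamma f)^2\,dt+(\sigma-\gamma(T))f(T,\theta)^2.$$
As $\gamma(T)<1/T<\sigma$, this proves Theorem 1.3.

**5 - Proof of Theorem 1.4.** We now allow $k$ and $l$ to be real, with $l$ near $0$, so that $u$ is defined on a strip. When $l=0$, it parametrises the universal cover of the critical catenoid. Setting $h:=\tanh L=1/L$, we then have $kT=L$ and $\sigma=kh$. The even case of Section 2 still applies, except for the upper bound in (2), which we will not need. It gives $m_*=\mu k$, where $\mu\in\,]1,2[$ is the unique positive solution of
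$$\mu^2-2h\mu\coth(\mu L)+2h^2-1=0.\tag{8}$$

Consider maps $w=(w_1,w_2):S^1\to\partial B$ of Sobolev class $H^{10}$ with real Fourier coefficients $w_{j,n}$. For $T>0$, let $u$ be the bounded harmonic map on $[-T,T]\times\mathbb R$ with
$$u(\pm T,\theta)=(\pm w_1(\theta)e^{il\theta},w_2(\theta)e^{ik\theta}).$$
Up to a constant factor, its energy per period is
$$\mathcal E(w,T):=\sum_n(n+l)\coth((n+l)T)\,w_{1,n}^2+\sum_n(n+k)\tanh((n+k)T)\,w_{2,n}^2.$$
If $\mathcal E$ is critical in $w$, then $u_t$ is parallel to $u$ along the boundary. The Hopf differential of $u$ is then holomorphic, periodic and real along the boundary, and is thus constant. It vanishes precisely when $\partial_T\mathcal E=0$. Critical points for which $u$ is an immersion are therefore free boundary minimal strips in $B$.

The rotationally invariant strips are critical points with $w$ constant. The Euler–Lagrange map is smooth in $(w,T,k,l)$, with values in $H^9\times\mathbb R$. At these points its linearisation is Fredholm of index zero and splits into Fourier modes. In the mode $n\geq1$ it is a multiple of the even form $H_n$. In the mode $0$ it is the Hessian of
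$$(y,T)\mapsto y\,l\coth(lT)+(1-y)k\tanh(kT),\qquad y:=w_1^2.$$
This Hessian is non-degenerate, since $\partial_T(l\coth(lT)-k\tanh(kT))<0$.

At $(k,l)=(1/\mu,0)$ we have $m_*=1$, so the kernel is one-dimensional and lies in the first mode. Since the zero of $G_e$ is simple, Lemma 2.4 shows that the corresponding eigenvalue crosses zero with non-zero speed as $k$ varies. We apply the theorem of Crandall & Rabinowitz [1] on bifurcation from a simple eigenvalue, with $l$ as an additional parameter in the implicit function theorem. This yields a locally unique smooth family of critical points $(w,T,k)(\epsilon,l)$, defined for small $\epsilon$ and $l$, with $k(0,0)=1/\mu$, whose component along the kernel is $\epsilon$. The corresponding maps $u$ are immersions.

**Lemma 5.1**

*The function $\epsilon\mapsto k(\epsilon,0)$ is not constant on any interval $]0,\epsilon_0[$.*

**Proof:** Suppose that it is constant, and hence equal to $1/\mu$. When $l=0$, conjugation of $w_1$ is a symmetry of the problem. It fixes the kernel, because $d_l^+=d_l^->0$. By uniqueness, $w_1$ is real, and our strips lie in $\mathbb R^3$.

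We describe them by their support functions (c.f. [14]). Write the unit normal as $N=(-\tanh x,e^{iy}\operatorname{sech}x)$. For small $\epsilon$, the coordinates $(x,y)$ identify the strip with a domain $|x|\leq L+\xi(y)$, where $\xi$ is even and $2\pi/\mu$-periodic. The function $s:=\langle u,N\rangle$ is even in both variables, and $u=sN+\nabla s$, where $\nabla$ is the gradient of the sphere. Minimality means that $\phi:=-s\cosh L$ solves
$$\phi_{xx}+\phi_{yy}+2\operatorname{sech}^2(x)\phi=0.\tag{9}$$
The free boundary condition means that $s=0$ and $|\nabla s|=1$ along $x=L+\xi(y)$. That is, along this curve, $\phi=0$ and
$$\phi_x\sqrt{1+\xi'^2}=\frac{1}{\cosh\xi+h\sinh\xi}=1-h\xi+\big(h^2-\tfrac12\big)\xi^2+\big(\tfrac56h-h^3\big)\xi^3+O(\xi^4).\tag{10}$$

We expand in $\epsilon$. Each Taylor coefficient of $\phi$ solves (9) over $|x|\leq L$, and so is a combination of the functions $f_n(x)\cos(n\mu y)$. Here $f_0$ is the value of $\phi$ at $\epsilon=0$. For $n\geq1$, $f_n$ is the multiple of the positive function $n\mu\cosh(n\mu x)-\tanh(x)\sinh(n\mu x)$ with $f_n(L)=1$.

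Let $\gamma_n:=f_n'(L)$. Equation (8) says that $\gamma_1=h$. Comparing the Riccati equations $\gamma'+\gamma^2=n^2\mu^2-2\operatorname{sech}^2x$, we find that $h<\gamma_n<n\mu$ for $n\geq2$. With $\eta:=x-L$ and $\omega:=1-h^2$, we have
$$\begin{aligned}f_0&=\eta-\tfrac13\omega\eta^3+\tfrac13h\omega\eta^4+\dots,\\ f_1&=1+h\eta+\tfrac12(\mu^2-2\omega)\eta^2+\tfrac16h(\mu^2+2\omega)\eta^3+\dots,\\ f_2&=1+\gamma_2\eta+(2\mu^2-\omega)\eta^2+\dots.\end{aligned}$$

The first order term of $s$ is the normal part of the kernel element, which is non-zero by the proof of Lemma 2.3. The boundary conditions force it to be a multiple of $f_1\cos(\mu y)$. We may thus reparametrise so that the coefficient of $\cos(\mu y)$ in $\xi$ is exactly $\epsilon$. Only the modes $0$ and $2$ are forced at second order, so that
$$\begin{aligned}\xi&=\epsilon\cos(\mu y)+\epsilon^2(\xi_0+\xi_2\cos(2\mu y))+\dots,\\ \phi&=(1+\epsilon^2a_0)f_0-(\epsilon+\epsilon^3b)f_1\cos(\mu y)+\epsilon^2a_2f_2\cos(2\mu y)+\dots,\end{aligned}$$
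where we omit terms of order $4$, and terms of order $3$ in modes other than the first.

Set $K:=\tfrac34(\mu^2-1)+\tfrac12h^2$. At order $2$, the two boundary conditions give
$$\xi_0=\tfrac12h,\qquad\xi_2=\tfrac12h-a_2,\qquad(\gamma_2-h)a_2=K,\qquad a_0=K-\tfrac12\mu^2.$$
Set $Z:=\xi_0+\tfrac12\xi_2=\tfrac34h-\tfrac12a_2$. At order $3$, the coefficients of $\cos(\mu y)$ in the equation $\phi=0$ and in (10) give
$$\begin{aligned}b&=a_0-hZ-\tfrac38\mu^2+\tfrac12\omega+\tfrac12\gamma_2a_2,\\ -\mu^2Z-hb+\tfrac14h\omega+(\mu^2-\omega)a_2&=(2h^2-1)Z+\tfrac58h-\tfrac34h^3.\end{aligned}$$
Eliminating $b$, $Z$, $a_0$ and $a_2$, we obtain
$$\frac{2K^2}{\gamma_2-h}=hY,\qquad Y:=\mu^2-1+\tfrac12h^2.\tag{11}$$
(As a check, tilting the axis of the catenoid gives an exact family with $\mu$ replaced by $1$ and $f_2$ proportional to $\cosh^2x$. Then $\gamma_2=2h$, and (11) holds.)

We now show that (11) fails. Since $K=\tfrac34Y+\tfrac18h^2$, we have $2K^2>Y(9Y+3h^2)/8$. As $0<\gamma_2-h<2\mu-h$, equation (11) implies that $9Y+3h^2<8h(2\mu-h)$, that is,
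$$18\mu^2-32h\mu+31h^2-18<0.$$
However, (8) gives $\mu^2-2h\mu>1-2h^2$, so the left-hand side exceeds $2\mu^2-h^2-2$. The same inequality gives $\mu>h+\sqrt{1-h^2}$. Since $h^2<16/17$, it follows that
$$\mu^2>1+2h\sqrt{1-h^2}>1+\tfrac12h^2.$$
The left-hand side is therefore positive, which is absurd. $\square$

Choose small $0<\epsilon_1<\epsilon_2$ with $k(\epsilon_1,0)\neq k(\epsilon_2,0)$. By continuity and the intermediate value theorem, there is an open rectangle $U$ of pairs $(k,l)$, with $l>0$, each of which is attained for some $\epsilon\in[\epsilon_1,\epsilon_2]$. For every sufficiently large power $M$ of $2$, there is a point of $U$ such that $Mk$ is an even integer and $Ml$ is an odd integer. The corresponding strip satisfies
$$u(-t,\theta+\pi M)=u(t,\theta),$$
and so descends to a free boundary minimal Möbius band.

The curve $u(T,\cdot)$ contains the frequencies $l$ and $k$ and, since $\epsilon\neq0$, at least one of $l\pm1$ and $k\pm1$. As $l$ is small and $k$ is close to $1/\mu\in\,]\tfrac12,1[$, these three frequencies have distinct absolute values. A one-parameter group of rotations preserving the band would act conformally on its double cover, and hence by translations in $\theta$. The boundary curve would then be an orbit of this group. However, such orbits in $\mathbb R^4$ have at most two frequencies up to sign, so no such group exists.

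The same frequencies show that $2\pi M$ is the least period of $u$ in $\theta$, so the band is not a multiple cover. Finally, its area is comparable to $M$, so infinitely many of these bands are pairwise non-congruent. This proves Theorem 1.4.

**6 - Bibliography.**

[1] Crandall M. G., Rabinowitz P. H., Bifurcation from simple eigenvalues,*J. Funct. Anal.*, **8**, (1971), 321–340

[2] Devyver B., Index of the critical catenoid, *Geom. Dedicata*, **199**, (2019), 355–371

[3] Dorofeev I., Pigazzini A., Index and nullity of critical spherical catenoids in hyperbolic three-space, arXiv:2610.35651

[4] Ejiri N., Micallef M., Comparison between second variation of area and second variation of energy of a minimal surface, *Adv. Calc. Var.*, **1**, (2008), 223–239

[5] Fan X.-Q., Tam L.-F., Yu C., Extremal problems for Steklov eigenvalues on annuli, *Calc. Var. Partial Differential Equations*, **54**, (2015), 1043–1059

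[6] Fernández I., Hauswirth L., Mira P., Free boundary minimal annuli immersed in the unit ball, *Arch. Ration. Mech. Anal.*, **247**, (2023)

[7] Fraser A., Sargent P., Existence and classification of $S^1$-invariant free boundary minimal annuli and Möbius bands in $\mathbb B^n$, *J. Geom. Anal.*, **31**, (2021), 2703–2725

[8] Fraser A., Schoen R., Sharp eigenvalue bounds and minimal surfaces in the ball, *Invent. Math.*, **203**, (2016), 823–890

[9] Karpukhin M., Schulz M. B., Index and nullity of minimal surfaces via representation theory, arXiv:2610.03023

[10] Lima V., Bounds for the Morse index of free boundary minimal surfaces, *Asian J. Math.*, **26**, (2022)

[11] Medvedev V., On the index of the critical Möbius band in $\mathbb B^4$, *J. Geom. Anal.*, **33**, (2023)

[12] Medvedev V., Morozov E., On the index of Fraser–Sargent-type minimal surfaces, arXiv:2204.07972

[13] Smith G., Zhou D., The Morse index of the critical catenoid, arXiv:1609.01485

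[14] Souam R., Schiffer's problem and an isoperimetric inequality for the first buckling eigenvalue of domains on $S^2$, *Ann. Global Anal. Geom.*, **27**, (2005), 341–354

[15] Toro Cardona C. A., Non-existence of free boundary minimal Möbius bands in the unit three-ball, preprint, (2024)

[16] Tran H., Index characterization for free boundary minimal surfaces, arXiv:1609.01651

[17] Tran H., The Morse index of prismatic free boundary minimal surfaces in the unit ball, arXiv:2610.02078
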